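\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.1in,top=1in,right=1.1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\title[Bertini Theorems for Test Ideals and Counting Generators]{Counterexamples to Bertini Theorems for Test Ideals by Counting Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

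\begin{document}

\begin{abstract}
Multiplier ideals commute with restriction to a general hyperplane, and they do not change when a small multiple of a general hyperplane is added to the boundary. Bydlon showed that test ideals have neither property on $\PP^n$ for $n\geq 3$. In this paper both failures are deduced from the fact that Frobenius has smaller degree on a hyperplane than on the ambient space.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:Intro}

Inductive arguments in characteristic $0$ rely on the good behavior of multiplier ideals with respect to general hyperplanes. In characteristic $p>0$ the role of the multiplier ideal is played by the test ideal, and Bydlon \cite{Byd} discovered that the corresponding Bertini theorems are false. His two results are stated below. The ground field $K$ may be any infinite field of characteristic $p>0$ with $[K:K^p]<\infty$, for instance any infinite perfect field.

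\begin{theorem*}[Bydlon]
For every $n\geq 3$ there is an effective $\Q$-divisor $\Delta$ on $\PP^n_K$ such that a general hyperplane $H$ satisfies
$$\tau(\PP^n,\Delta)|_H\neq\tau(H,\Delta|_H).$$
\end{theorem*}

\begin{theorem*}[Bydlon]
For every $n\geq 3$ and every $\epsilon>0$ there is an effective $\Q$-divisor $\Delta$ on $\PP^n_K$ such that a general hyperplane $H$ satisfies
$$\tau(\PP^n,\Delta)\neq\tau(\PP^n,\Delta+\epsilon H).$$
\end{theorem*}

This paper proves both theorems by counting generators. Suppose that $K$ is perfect, and let $q=p^e$. A polynomial ring in $n$ variables is free of rank $q^n$ over its subring of $q$-th powers, and the test ideal of $\frac1q\Div(f)$ is generated by the $q^n$ coordinates of $f$. These coordinates can be prescribed. If they are the $q^n$ monomials of degree $q^n-1$ in $x_1$ and $x_2$, then the test ideal needs $q^n$ generators, even after restriction to a general $H$. But a test ideal of this form computed on $H$ is generated by $q^{n-1}$ elements. This is the first theorem. The second holds because, after $f$ is multiplied by the equation of $H$, some of its coordinates in a suitable basis vanish on $H$. The details are given in Theorem \ref{thm:Count} and Corollary \ref{cor:Main}.

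\section{Background and Motivation}\label{Sect:Motiv}

\subsection{Test Ideals}

Let $X=\Spec(R)$ be a normal variety over $K$, and let $\Delta\geq 0$ be a divisor on $X$ with rational or real coefficients.

\begin{definition}\label{defn:Tau}
An ideal $J\subseteq R$ is \emph{compatible} with $\Delta$ if $\phi(F^e_*J)\subseteq J$ for all $e>0$ and all $R$-linear maps $\phi:F^e_*R(\lceil (p^e-1)\Delta\rceil)\to R$. The \emph{test ideal} $\tau(X,\Delta)$ is the smallest non-zero compatible ideal.
\end{definition}

Test ideals commute with localization, so they define an ideal sheaf on any normal variety. Enlarging $\Delta$ leaves fewer maps $\phi$, and so can only shrink the test ideal. We abbreviate $\tau(X,t\Div(f))$ to $\tau(R,f^t)$, and we write $J|_H$ for $J\cdot\mathcal{O}_H$.

\subsection{Earlier Bertini Theorems and Counterexamples}

On a smooth complex variety $X$, a general member $H$ of a base point free linear series satisfies
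$$\mathcal{J}(X,\Delta)|_H=\mathcal{J}(H,\Delta|_H)\qquad\text{and}\qquad\mathcal{J}(X,\Delta)=\mathcal{J}(X,\Delta+\epsilon H)$$
for $0\leq\epsilon<1$ \cite[9.2.29 and 9.5.9]{Laz}. The multiplier ideal of a fixed pair reduces to its test ideal modulo $p\gg0$ \cite{Tak}, which suggested that test ideals might behave in the same way. Schwede and Zhang \cite{SZ} proved a Bertini theorem for strongly F-regular pairs, that is, for pairs with trivial test ideal. For F-rationality, on the other hand, Polstra and Simpson \cite{PS} have recently found a counterexample.

Two papers are close to this one. Musta\c{t}\u{a} and Yoshida showed that every ideal in a polynomial ring is a test ideal, by taking its generators as the coordinates of a polynomial \cite[Proposition 3.2]{MY}. The polynomial in Theorem \ref{thm:Count} is an instance of their construction. They also used $x_1^p+x_2^px_3$ to show that test ideals need not restrict to the fibers of the function $x_3$ \cite[Example 4.7]{MY}.

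Bydlon \cite[Section 4]{Byd} reached general hyperplanes with polynomials of the shape $(x_1\cdots x_{n-1})^{p-1}\sum_i f_i^px_n^i$. For the first theorem he substitutes the equation of $H$, expands, and compares the generators of lowest degree. For the second he lists the generators of $\tau(\Delta+\frac1pH)$, and excludes an element from this ideal by a descending induction and an argument on $x_n$-degrees. The new point here is to give the test ideal as many generators as the degree of Frobenius allows. Then neither $\tau(H,\Delta|_H)$ nor $\tau(\Delta+\epsilon H)$ has to be computed.

\section{Computation of Test Ideals for $(\mathbb{A}^n,f^{\frac1q})$}\label{Sect:Comp}

Let $S=K[x_1,\ldots,x_n]$ and $q=p^e$ with $e>0$. Then $S$ is free over its subring $S^q$ of $q$-th powers, of rank
$$N=[K:K^q]\cdot q^n.$$
One basis is obtained by multiplying a basis of $K$ over $K^q$ by the monomials with all exponents less than $q$. Given any basis $b_1,\ldots,b_N$, each $f\in S$ is uniquely of the form $\sum_i f_i^qb_i$ with $f_i\in S$. Call the $f_i$ the \emph{coordinates} of $f$ over $S^q$.

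The following formula is standard; see \cite[Lemma 2.1]{BMS} and \cite[Proposition 3.2]{MY}. It is derived here from Definition \ref{defn:Tau} only to keep the paper self-contained.

\begin{proposition}\label{prop:Comp}
If $f\neq0$, then $\tau(S,f^{\frac1q})$ is generated by the coordinates of $f$ in any basis of $S$ over $S^q$.
\end{proposition}

\begin{proof}
Let $r>1$ range over the powers of $p$. An element lies in $J^{[r]}=\langle a^r\mid a\in J\rangle$ exactly when its coordinates over $S^r$ lie in $J$. Put $\Delta=\frac1q\Div(f)$, and let $h_r$ be an equation of $\lceil(r-1)\Delta\rceil$. The maps $\phi$ in Definition \ref{defn:Tau} are the $S$-linear combinations of the maps sending $g$ to a coordinate of $h_rg$. Hence $J$ is compatible if and only if $h_rJ\subseteq J^{[r]}$ for all $r$.

Let $I=\langle f_1,\ldots,f_N\rangle\neq 0$. Since $f^{r-1}$ divides $h_r^q$, we have $h_r^qf\in\langle f^r\rangle\subseteq(I^{[r]})^{[q]}$. Taking coordinates over $S^q$ gives $h_rf_i\in I^{[r]}$, so $I$ is compatible.

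Conversely, let $J$ be compatible and $0\neq c\in J$. Since $h_{qr}$ divides $f^r$, we have $cf^r\in(J^{[q]})^{[r]}$. Thus the coordinates of $c$ over $S^r$ lie in $\fa=(J^{[q]}:f)$, and $c\in\fa^{[r]}\subseteq\fa^r$ for all $r$. By Krull's intersection theorem $\fa=S$. So $f\in J^{[q]}$, that is, $I\subseteq J$.
\end{proof}

\section{Examples and Counterexamples}\label{Sect:CountEx}

Keep the notation of Section \ref{Sect:Comp}, assume $n\geq3$, and put $A=K[x_1,\ldots,x_{n-1}]$. Let $H=V(l)\subseteq\mathbb{A}^n$ be a hyperplane whose equation involves $x_n$. Then $S=A[l]$, and the coordinate ring of $H$ is identified with $A$.

\begin{theorem}\label{thm:Count}
Let $b_1,\ldots,b_N$ be a basis of $S$ over $S^q$, and put
$$f=\sum_{i=1}^N\left(x_1^{i-1}x_2^{N-i}\right)^qb_i.$$
For every $H=V(l)$ as above with $l\nmid f$, the following hold.
\begin{itemize}
\item[(a)] $\tau(S,f^{\frac1q})|_H$ cannot be generated by fewer than $N$ elements.
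\item[(b)] $\tau(A,(f|_H)^{\frac1q})$ can be generated by $N/q$ elements.
\item[(c)] $\tau(S,(lf)^{\frac1q})|_H$ can be generated by $N-N/q$ elements.
\end{itemize}
\end{theorem}

\begin{proof}
Each part is an application of Proposition \ref{prop:Comp}.

(a) Since $n\geq 3$, both $x_1$ and $x_2$ are variables of $A$, and the ideal is $\langle x_1,x_2\rangle^{N-1}\subseteq A$. Its $N$ monomial generators are linearly independent modulo $\langle x_1,\ldots,x_{n-1}\rangle^N$, so it needs $N$ generators.

(b) The rank of $A$ over $A^q$ is $N/q$, so $f|_H$ has $N/q$ coordinates.

(c) Let $a_1,\ldots,a_{N/q}$ be a basis of $A$ over $A^q$. The elements $a_il^j$ with $0\leq j<q$ form a basis of $S=A[l]$ over $S^q$. Multiplication by $l$ sends $a_il^j$ to the basis element $a_il^{j+1}$ if $j<q-1$, and to $l^qa_i$ if $j=q-1$. So the coordinates of $lf$ at $a_1,\ldots,a_{N/q}$ are multiples of $l$. They vanish on $H$, which leaves $N-N/q$ generators.
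\end{proof}

Both theorems of the introduction follow, with the same divisor.

\begin{corollary}\label{cor:Main}
Let $n\geq3$ and $\epsilon>0$. There are an effective $\Q$-divisor $\Delta$ on $\PP^n_K$ and a dense open set $U\subseteq(\PP^n_K)^\vee$ such that every hyperplane $H\in U(K)$ satisfies
$$\tau(\PP^n,\Delta)|_H\neq\tau(H,\Delta|_H)\qquad\text{and}\qquad\tau(\PP^n,\Delta)\neq\tau(\PP^n,\Delta+\epsilon H).$$
\end{corollary}

\begin{proof}
Choose $q=p^e>1$ with $\frac1q\leq\epsilon$. Take $f$ as in Theorem \ref{thm:Count}, and let $\Delta$ be the closure of $\frac1q\Div(f)$ in $\PP^n$. Let $U$ consist of the hyperplanes whose equation involves $x_n$, except for the finitely many contained in the support of $\Delta$. It suffices to distinguish the sheaves on the chart $\mathbb{A}^n$. There (a) and (b) give the first assertion, while (a) and (c) give the strictness in
\[
\tau(\PP^n,\Delta+\epsilon H)\subseteq\tau(\PP^n,\Delta+\tfrac1qH)\subsetneq\tau(\PP^n,\Delta).\qedhere
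\]
\end{proof}

\begin{example}
Let $K$ be perfect of characteristic $2$, let $q=2$, and let $S=K[x,y,z]$. The basis $1,x,y,xy,z,xz,yz,xyz$ gives
$$f=(y^2+x^3)(y^4+x^4y)(y^8+x^8z),\qquad\tau(S,f^{\frac12})=\langle x,y\rangle^7.$$
This ideal needs eight generators on a general plane, where every test ideal of the form $\tau(g^{\frac12})$ is generated by four elements.
\end{example}

\begin{remark}\label{rem:Byd}
Although it is not needed for Corollary \ref{cor:Main}, a similar count recovers the criteria of \cite[Section 4]{Byd}. Let $K$ be perfect, let $u=(x_1\cdots x_{n-1})^{q-1}$, and let $f=u\sum_{i=0}^{q-1}f_i^qx_n^i$ with $f_i\in A$ and $l\nmid f$. Consider the ideals $I=\langle f_0,\ldots,f_{q-1}\rangle=\tau(S,f^{\frac1q})|_H$ and $\fp=\langle x_1,\ldots,x_{n-1}\rangle$ of $A$. Scale $l$ so that $x_n\equiv l+c^q$ modulo $\fp S$, with $c\in K$. Since $u\fp\subseteq\fp^{[q]}$, there are $g_j\in I$ with
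$$f\equiv\sum_{j=0}^{q-1}g_j^q\,ul^j\pmod{(\fp IS)^{[q]}}.$$
So modulo $\fp I$, the ideal $\tau(A,(f|_H)^{\frac1q})$ is generated by $g_0$, and $\tau(S,(lf)^{\frac1q})|_H$ is generated by $g_0,\ldots,g_{q-2}$. The first ideal therefore differs from $I$ if $\dim_KI/\fp I\geq2$, as happens when the $f_i$ are forms of one degree spanning a space of dimension at least $2$. The second differs from $I$ if the $f_i$ are linearly independent in $I/\fp I$, which for $q=p$ is Bydlon's condition $(\star)$.
\end{remark}

\section{Further Questions}\label{Sect:Questions}

The count gives nothing for $n=2$, because $H$ is then a line and every ideal of $A$ is principal. This agrees with the positive result for surfaces in \cite[Section 4]{Byd}.

The divisors of Theorem \ref{thm:Count} have large degree. For $K$ perfect and the monomial basis, $f$ has degree $q(q^n-1)+n(q-1)$. Taking $f_i=x_1^ix_2^{q-1-i}$ in Remark \ref{rem:Byd} gives degree $(q+n)(q-1)$, which for $q=p$ is the degree attained by Bydlon. His question about examples of small degree is not settled here.

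\begin{Question}
For given $p$ and $n\geq3$, what is the least degree of a polynomial $f$ such that $\tau(\mathbb{A}^n,f^{\frac1p})$ does not commute with restriction to a general hyperplane?
\end{Question}

\end{document}
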